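\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Least volume of amoebas of linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for fixed $k$, the least volume of the amoeba of a $k$-plane in general position in $(\CC^*)^n$ has order $(n\log n)^k$. This answers a question of Nisse, whose bounds have order $n^k$ and $n^{2k}$. The proof combines a topological estimate for coamoebas with partitions of low crossing number. We also find the best constant in the volume bound for real half-dimensional varieties in every dimension.
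\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Setting and volumes of amoebas}

Let $V\subset(\CC^*)^n$ be an algebraic variety of dimension $k$, with $2k\leqslant n$. Its \textit{amoeba} $\Am(V)$ is its image under
$$\Log:(z_1,\dots,z_n)\longmapsto(\log|z_1|,\dots,\log|z_n|)\in\RR^n.$$
We write $\Vol\Am(V)$ for the $2k$-dimensional Hausdorff measure of this set in the Euclidean metric.

\medskip

For a plane curve with Newton polygon $\Delta$, M.~Passare and H.~Rullg\aa rd \cite{PR} bounded the area of the amoeba by $\pi^2\,\mathrm{Area}(\Delta)$, and G.~Mikhalkin and Rullg\aa rd \cite{MR} identified the case of equality. In higher dimension, finiteness of the volume is due to F.~Madani and M.~Nisse \cite{MN}, and linear spaces were studied by Nisse and Passare \cite{NP}. When $n=2k$, Mikhalkin \cite{Mik} compared the amoeba with the coamoeba, the image of $V$ under the argument map, and obtained
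\begin{equation}\label{eq mikhalkin}
\Vol\Am(V)\leqslant\frac{\pi^{2k}}{2}\,\alpha(V).
\end{equation}
Here $\alpha(V)$ is the number of points of $V\cap u\overline{V}$ for a generic $u\in(\CC^*)^{2k}$.

\medskip

The subject has recently been developed by Nisse \cite{N1,N2,N3}. This paper answers two of the questions in the list of open problems of \cite{N2}.

\subsection{Linear spaces of large codimension}

A $k$-plane of $(\CC^*)^n$ is \textit{in general position} if the $n+1$ coordinate hyperplanes of $\CC P^n$ cut on its closure $n+1$ hyperplanes, no $k+1$ of which have a common point. Let $v(k,n)$ be the infimum of the volumes of the amoebas of these planes. Nisse asks for the growth rate of $v(k,n)$ in $n$ when $k\geqslant2$. The known estimates \cite[Corollary 25.2]{N2} leave a window from $\binom{n}{2k}^{1/2}$ to $\binom{n}{2k}$, that is from $n^k$ to $n^{2k}$, up to constants. Neither end is the right order.

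\begin{theom}[\ref{theorem least volume}]
For every $k\geqslant1$ there is $c_k>0$ such that, for $n$ large enough,
$$c_k\,(n\log n)^k\leqslant v(k,n)\leqslant\frac{1}{k!}\left(\frac{\pi}{2}\,n\log n+Cn\right)^k,$$
where $C$ is an absolute constant.
\end{theom}

The upper bound comes from the symmetric power of a real line. The main point is the lower bound, which has to be uniform on the non-compact space of all hyperplane arrangements.

\medskip

We attach a $2k$-form to any $k$ triples of hyperplanes. Passing to the coamoeba, a Stiefel--Whitney class shows that the absolute value of this form has integral at least $\pi^{2k}$. We then sort the hyperplanes into nested classes, on about $\log n$ levels, using the partition theorem of J.~Matou\v{s}ek \cite{Mat}, and we choose each triple inside one class. The key estimate is that the volume element of the amoeba dominates the contributions of all levels at once. Each of the $k$ triples thus gives a factor $n\log n$.

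\begin{rem}
We determine the order of $v(k,n)$, but not its leading constant. Nisse also asks for the exact minimum, and whether it is attained by real planes. We do not settle these two finer questions.
\end{rem}

\subsection{Real half-dimensional varieties}

For varieties defined over $\RR$, the bound \eqref{eq mikhalkin} can be improved. When $k$ is even, Nisse shows that the regular fibers of the amoeba map have cardinality divisible by $4$, so that $\frac12$ can be replaced by $\frac14$, see \cite[Theorem 3.1]{N3}. This constant is sharp for $k=2$, and the sharp constant for $k\geqslant3$ is left open in \cite{N2}. Products of real lines only reach $2^{-k}$. Nevertheless, the answer does not depend on $k$.

\begin{theom}[\ref{theorem real}]
For every $k\geqslant2$, an irreducible real $k$-dimensional variety $V\subset(\CC^*)^{2k}$ satisfies $\Vol\Am(V)\leqslant\frac14\pi^{2k}\alpha(V)$, and the constant $\frac14$ is optimal.
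\end{theom}

\bigskip

Section \ref{section volume} recalls how volumes of amoebas are computed and treats symmetric powers. Section \ref{section results} contains both theorems and the proof of the second one. Section \ref{section ingredients} prepares the lower bound on $v(k,n)$, which is proved in Section \ref{section proof}.

\section{Volume of the amoeba of a linear space}
\label{section volume}

\subsection{Setting and definition}

Let $\ell_0,\dots,\ell_n$ be linear forms on $\CC^{k+1}$, any $k+1$ of which are independent. The set
$$U=\{x\in\CC^{k+1}:\ \ell_0(x)=1,\ \ell_i(x)\neq0\text{ for all }i\}$$
is embedded in $(\CC^*)^n$ by $(\ell_1,\dots,\ell_n)$. Its image $L$ is a $k$-plane in general position, and every such plane arises in this way. We put $\rho_i=\log|\ell_i|$, so that $\rho_0=0$ on $U$. The pull-back of the Euclidean metric by the amoeba map is the semi-definite form
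$$G=\sum_{i=0}^n(d\rho_i)^2.$$

\begin{defi}
Let $J=\sqrt{\det G}$ be the volume density of $G$ on $U$. The \textit{mass} of $L$ is $\MM(L)=\int_UJ$.
\end{defi}

By the area formula \cite[3.2.3]{Fed}, the mass is the integral over the amoeba of the number of preimages.

\subsection{First properties}

Mass and volume are comparable, uniformly in $n$.

\begin{lem}\label{lemma multiplicity}
One has $9^{-k}\MM(L)\leqslant\Vol\Am(L)\leqslant\MM(L)$.
\end{lem}

\begin{proof}
By the area formula, the image of $\{J=0\}$ has measure zero. The fiber over any other point $y$ is discrete. It is defined in $\{\ell_0=1\}\simeq\RR^{2k}$ by the quadratic equations $|\ell_i|^2=e^{2y_i}$. A subset of $\RR^m$ defined by any number of equations of degree at most $d$ has at most $d(2d-1)^{m-1}$ components \cite{Mil}. Hence the fiber has at most $2\cdot3^{2k-1}\leqslant9^k$ points.
\end{proof}

The next lemma is the local form of the equality between the volumes of the amoeba and of the coamoeba, counted with multiplicity. See \cite{Pas} for lines and \cite{Mik} in general.

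\begin{lem}\label{lemma log arg}
Let $g_1,\dots,g_{2k}$ be nowhere vanishing holomorphic functions on a complex manifold of dimension $k$. Then
$$d\log|g_1|\wedge\cdots\wedge d\log|g_{2k}|=d\arg g_1\wedge\cdots\wedge d\arg g_{2k}.$$
\end{lem}

\begin{proof}
For a complex linear form $\lambda$ one has $\im\lambda(\xi)=\re\lambda(-i\xi)$. On each tangent space, the right-hand side is therefore the pull-back of the left-hand side by multiplication by $-i$. This map has real determinant $1$.
\end{proof}

\subsection{Computation for symmetric powers}

Identify $\CC^{k+1}$ with the space of polynomials $p(t)$ of degree at most $k$. Let $\ell_0(p)$ be the coefficient of $t^k$, and let $\ell_j(p)=p(j)$ for $1\leqslant j\leqslant n$. By Lagrange interpolation, these forms define a plane $L_{k,n}$ in general position. It is the $k$-th symmetric power of a real line. Such planes are also considered in \cite{N1}.

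\begin{prop}\label{prop symmetric power}
There is an absolute constant $C$ such that
$$\Vol\Am(L_{k,n})\leqslant\frac1{k!}\left(\frac\pi2\,n\log n+Cn\right)^k.$$
\end{prop}

\begin{proof}
Let $\HH$ be the upper half-plane, let $\lambda(z)=(\log|z-j|)_{1\leqslant j\leqslant n}$, and let $J_1$ be the Jacobian of $\lambda$. A monic polynomial with roots $z_1,\dots,z_k$ is mapped to $\sum_a\lambda(z_a)$, and $\lambda(\overline z)=\lambda(z)$. Thus, up to a null set, the amoeba is the image of
$$(z_1,\dots,z_k)\in\HH^k\longmapsto\lambda(z_1)+\cdots+\lambda(z_k).$$
Almost every point of the image has at least $k!$ preimages, and the Jacobian of this map is at most $\prod_aJ_1(z_a)$. It is therefore enough to show that $\int_\HH J_1\leqslant\frac\pi2n\log n+O(n)$.

Write $z=x+iy$. One has
$$J_1^2=\sum_{p<q}\omega_{pq}^2,\qquad\omega_{pq}=\frac{(q-p)\,y}{|z-p|^2|z-q|^2}\leqslant\frac1{|z-p|\,|z-q|}.$$
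Comparing the determinant of the metric with its trace also gives $J_1\leqslant\frac12\sum_j|z-j|^{-2}$. We cut $\HH$ into three parts.
\begin{itemize}
\item On $\{1\leqslant y\leqslant n\}$, the integral of $J_1$ is at most $\frac n2\int_1^n\frac{\pi}{y}\,dy=\frac\pi2n\log n$.
\item On $\{y\geqslant n\}$, one has $|z-j|\geqslant|z|/2$ for all $j$. Hence $J_1\leqslant16n^2|z|^{-3}$, and the integral is at most $16\pi n$.
\item On $\{y\leqslant1\}$, put $Q=\sum_j\min(4,|z-j|^{-2})$. This function is bounded independently of $n$, and its integral is at most $8n$. Outside the half-discs $\{|z-j|<\frac12\}$ one has $J_1\leqslant Q/2$. Inside the $j$-th half-disc one has $J_1^2\leqslant Q|z-j|^{-2}+Q^2$, so that this half-disc contributes $O(1)$.\qedhere
\end{itemize}
\end{proof}

\section{Bounds on the volume}
\label{section results}

\subsection{Planes in general position}

\begin{theo}\label{theorem least volume}
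For every $k\geqslant1$ there are $c_k>0$ and $n_k$ such that, if $n\geqslant n_k$, every $k$-plane $L\subset(\CC^*)^n$ in general position satisfies
$$\Vol\Am(L)\geqslant c_k\,(n\log n)^k.$$
Together with Proposition \ref{prop symmetric power}, this gives $v(k,n)\asymp_k(n\log n)^k$.
\end{theo}

The proof is in Section \ref{section proof}.

\begin{rem}
By Lemma \ref{lemma multiplicity}, the least mass has the same order. Since $L_{k,n}$ is real, real planes minimize both quantities up to a factor depending only on $k$.
\end{rem}

\subsection{Real half-dimensional varieties}

Let $V\subset(\CC^*)^{2k}$ be closed, irreducible and of dimension $k$, and let $N(y)$ be the number of points of $V$ over $y\in\RR^{2k}$. Mikhalkin \cite[Lemma 6]{Mik} proves that
\begin{equation}\label{eq mass}
\int_{\RR^{2k}}N(y)\,dy\leqslant\pi^{2k}\alpha(V).
\end{equation}
We call $V$ \textit{real} if it is invariant under complex conjugation.

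\begin{theo}\label{theorem real}
Let $k\geqslant2$.
\begin{enumerate}
\item If $V$ is real, then $N$ is almost everywhere divisible by $4$, and
$$\Vol\Am(V)\leqslant\tfrac14\pi^{2k}\alpha(V).$$
\item There are smooth real complete intersections $V_m\subset(\CC^*)^{2k}$ of dimension $k$ with $\alpha(V_m)=1$ and $\lim_{m\to\infty}\Vol\Am(V_m)=\frac14\pi^{2k}$.
\end{enumerate}
\end{theo}

For even $k$, the first part is Nisse's theorem, which is proved by cobordism in \cite[Theorem 39.1]{N2}. The argument below is of the same kind, and does not use the parity of $k$.

\begin{proof}
(1) Replace $\Log$ by the proper polynomial map $\mu=(|z_j|^2)_j:V\to\RR_{>0}^{2k}$. The real locus and the singular locus of $V$ have real dimensions at most $k$ and $2k-2$. As $k\geqslant2$, the image of their union is a closed semi-algebraic set of codimension at least $2$. Its complement $W$ is thus connected.

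Conjugation acts freely on the manifold $\mu^{-1}(W)$, and the quotient manifold maps properly to $W$. The parity of its number of points over a regular value, which is $N/2$, is therefore constant. The amoeba has finite volume by \eqref{eq mass}, so some fiber over $W$ is empty. Hence $N/2$ is even. It follows that $N\geqslant4$ almost everywhere on the amoeba, and \eqref{eq mass} gives the bound.

\medskip

(2) Take coordinates $x_1,y_1,\dots,x_k,y_k$, put $s=x_1+\cdots+x_{k-1}$, and define $V_m$ by
$$x_j+y_j=1\quad(1\leqslant j<k),\qquad x_k+y_k=s^m.$$
This variety is isomorphic to an open subset of $\CC^k$. For generic $u$, the equations of $V_m\cap u\overline{V_m}$ determine the pairs $(x_j,y_j)$ one after the other, each by an invertible linear system. Hence $\alpha(V_m)\leqslant1$. Equality will follow from \eqref{eq mass}, since the computation below shows that the volume is positive.

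Let $\Am_0\subset\RR^2$ be the amoeba of the line $x+y=1$. It has area $\pi^2/2$, and each half-plane $\{\pm\im x>0\}$ is mapped diffeomorphically onto its interior \cite{Pas}. Over an interior point $p$ of $\Am_0^{k-1}$, the first $k-1$ equations have the solutions $x_j=a_j\pm ib_j$, with $b_j>0$ and independent signs. At these solutions,
$$|s|^2=\Big(\sum a_j\Big)^2+\Big(\sum\pm b_j\Big)^2.$$
For almost every $p$, the modulus $|s|$ thus takes exactly $2^{k-2}$ values, all of them non-zero.

The slice of $\Am(V_m)$ over such a $p$ is the union of the $2^{k-2}$ translates $\Am_0+m\log|s|\cdot(1,1)$. As $\Am_0$ has finite area, the areas of their pairwise intersections tend to $0$ when $m\to\infty$. By dominated convergence,
\[\Vol\Am(V_m)\longrightarrow\left(\frac{\pi^2}2\right)^{k-1}2^{k-2}\,\frac{\pi^2}2=\frac{\pi^{2k}}4.\qedhere\]
\end{proof}

\begin{rem}
In \cite{N2} the question is phrased with the mixed volume $M_+\geqslant\alpha$ of the Newton polytopes of the equations, each taken twice. The answer is the same, because $M_+=1$ for $V_m$. Indeed, the first $k-1$ polytopes are unit triangles in complementary planes, and the last one projects to a unit triangle along their span.
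\end{rem}

\section{Ingredients for the lower bound}
\label{section ingredients}

We return to the notation of Section \ref{section volume}, and put $I=\{0,\dots,n\}$.

\subsection{Forms attached to triples of hyperplanes}

For $i,j,l\in I$, consider the $2$-form
$$\beta_{ijl}=(d\rho_j-d\rho_i)\wedge(d\rho_l-d\rho_i).$$

\begin{prop}\label{prop triples}
If the $3k$ indices $i_a,j_a,l_a$, $1\leqslant a\leqslant k$, are distinct, then
$$\int_U\left|\beta_{i_1j_1l_1}\wedge\cdots\wedge\beta_{i_kj_kl_k}\right|\geqslant\pi^{2k}.$$
\end{prop}

\begin{proof}
Denote by $f_{a0},f_{a1},f_{a2}$ the linear forms of the $a$-th triple. Let $U'\subset\CC P^k$ be the complement of these $3k$ hyperplanes. It contains $U$ as a subset of full measure. Consider the map
$$A=\big(\arg(f_{ab}/f_{a0})\big)_{1\leqslant a\leqslant k,\ b=1,2}:\ U'\longrightarrow(\RR/\pi\ZZ)^{2k}.$$
By Lemma \ref{lemma log arg}, the integrand is the absolute Jacobian of $A$. The target has volume $\pi^{2k}$, so it suffices to show that almost every $\theta=(\theta_{ab})$ lies in the image of $A$.

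\medskip

Lift the $\theta_{ab}$ to $\RR$, set $\theta_{a0}=0$, and put $g_a(x)=(e^{-i\theta_{ab}}f_{ab}(x))_{b=0,1,2}\in\CC^3$. On the closed manifold $X=\CC P^k\times(\RR P^2)^k$, of dimension $4k$, let $E$ be the bundle whose fiber at $([x],p_1,\dots,p_k)$ is
$$\bigoplus_{a=1}^k\operatorname{Hom}_\CC\big(\CC x,\ (\RR^3/p_a)\otimes\CC\big).$$
It has real rank $4k$, and the maps $g_a$ define a section of it.

Let $h$ and $w_a$ generate the mod $2$ cohomology rings of $\CC P^k$ and of the $a$-th copy of $\RR P^2$. The bundle $(\RR^3/p_a)\otimes\CC$ has total Stiefel--Whitney class $(1+w_a)^{-2}=1+w_a^2$. Modulo $2$, its Chern classes are thus $c_1=w_a^2$ and $c_2=0$. Since $h^{k+1}=0$, we get
$$w_{4k}(E)=\prod_{a=1}^k(h^2+hw_a^2)=h^kw_1^2\cdots w_k^2\neq0.$$
Hence the section vanishes somewhere. In other words, there is $x\neq0$ such that each $g_a(x)$ is a complex multiple of a real vector.

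\medskip

Let $Z$ be the set of pairs $(a,b)$ with $f_{ab}(x)=0$. If $Z$ is empty, then $A([x])=\theta$. Otherwise, we can still write $\theta_{ab}=\varphi_{ab}-\varphi_{a0}$ modulo $\pi$, where $\varphi_{ab}=\arg f_{ab}(x)$ for $(a,b)\notin Z$. By general position, the points of $\CC P^k$ where exactly the forms of $Z$ vanish make a manifold of real dimension $2k-2|Z|$, and there are $|Z|$ remaining angles $\varphi_{ab}$. So $\theta$ lies in the smooth image of a manifold of dimension $2k-|Z|<2k$. These $\theta$ form a null set.
\end{proof}

\subsection{Nested partitions of the arrangement}

\begin{defi}
A vector $v\in\RR^I$ is \textit{tangent} if $v_i=d\rho_i(\xi)$ for some $x\in U$ and $\xi\in T_xU$. A \textit{cut} is a set $\{i\in I:v_i>t\}$, with $v$ tangent and $t\in\RR$. A cut \textit{splits} a subset $S\subset I$ if it contains some elements of $S$, but not all of them.
\end{defi}

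We use the following partition theorem. A hyperplane is said to cross a simplex if it meets the simplex without containing it.

\begin{theo}[{\cite[Theorem 3.1]{Mat}}]\label{theorem matousek}
For every $D\geqslant2$ there is a constant $K$ with the following property. Let $P\subset\RR^D$ be a set of $m$ points, and let $2\leqslant s<m$ be an integer. Then $P$ has a partition into classes $P_\nu$ with $s\leqslant|P_\nu|<2s$, and there are relatively open simplices $\Delta_\nu\supset P_\nu$, such that every hyperplane crosses at most $K(m/s)^{1-1/D}$ of the $\Delta_\nu$.
\end{theo}

\begin{lem}\label{lemma partition}
There is an integer $R\geqslant2$, depending only on $k$, such that every $S\subset I$ with $|S|\geqslant R$ has a partition with the following properties:
\begin{itemize}
\item each class has at least $|S|/R$ elements,
\item the classes split by any given cut have at most $|S|/2$ elements in total.
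\end{itemize}
\end{lem}

\begin{proof}
To $\ell_i$ we associate the Hermitian form $P_i=\ell_i\otimes\overline{\ell_i}$. This is a point of a real vector space of dimension $D=(k+1)^2$. The points $P_i$ are distinct, because no two of the $\ell_i$ are proportional. Since $d\rho_i(\xi)=\re\big(\ell_i(\xi)/\ell_i(x)\big)$, the condition $d\rho_i(\xi)>t$ reads
$$\re\big(\ell_i(\xi-tx)\,\overline{\ell_i(x)}\big)>0.$$
The left-hand side is linear in $P_i$. Thus every cut is the trace of an open half-space.

Fix an integer $r\geqslant3$ with $2Kr^{-1/D}\leqslant\frac12$, and put $R=2r$. Apply Theorem \ref{theorem matousek} to $\{P_i\}_{i\in S}$, with $m=|S|$ and $s=\lfloor m/r\rfloor\geqslant\max(2,m/R)$. If a half-space splits a class, then its boundary crosses the corresponding simplex. The split classes therefore have total size at most
\[2s\cdot K(m/s)^{1-1/D}=2Km\,(m/s)^{-1/D}\leqslant m/2.\qedhere\]
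\end{proof}

Assume from now on that $n\geqslant R^2$, and put
$$H=\left\lfloor\frac{\log n}{2\log R}\right\rfloor.$$
We start from the trivial partition $\TT_0=\{I\}$, and obtain $\TT_{j+1}$ by applying Lemma \ref{lemma partition} to every class of $\TT_j$. For $j\leqslant H$, the classes of $\TT_j$ have at least $nR^{-j}\geqslant\sqrt n\geqslant R$ elements, so the construction can be carried out up to $\TT_H$. Let $\TT$ be the disjoint union of $\TT_0,\dots,\TT_H$. Then
\begin{equation}\label{eq total size}
\sum_{S\in\TT}|S|=(H+1)(n+1)\geqslant\frac{n\log n}{2\log R}.
\end{equation}

\begin{lem}\label{lemma sparse}
Fix a cut. The classes $S\in\TT$ that it splits contain pairwise disjoint subsets $E_S$ with $|E_S|\geqslant|S|/2$.
\end{lem}

\begin{proof}
Obtain $E_S$ by removing from $S$ the split classes of the next level, and take $E_S=S$ on the last level. The bound on $|E_S|$ comes from Lemma \ref{lemma partition}. Suppose that $S'\subset S$ is a split class of a deeper level. Then the class of the level following that of $S$ which contains $S'$ is also split. Hence $S'$ is disjoint from $E_S$.
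\end{proof}

\subsection{Oscillation of tangent vectors}

For $v\in\RR^I$ and $S\in\TT$, we define the mean and the mean oscillation
$$\langle v\rangle_S=\frac1{|S|}\sum_{i\in S}v_i,\qquad\sigma_S(v)=\frac1{|S|^2}\sum_{i,j\in S}|v_i-v_j|.$$

\begin{prop}\label{prop oscillation}
Every tangent vector $v$ satisfies
$$\sum_{S\in\TT}|S|\,\sigma_S(v)^2\leqslant400\sum_{i\in I}v_i^2.$$
\end{prop}

\begin{rem}
For a vector of random signs, each level contributes about $\sum v_i^2$ to the left-hand side. For tangent vectors, the bound is independent of the number of levels. Lemma \ref{lemma sparse} says that the split classes form a sparse family in the sense of dyadic harmonic analysis. Estimating sums over such families by a maximal function is a standard technique, see \cite{LN}.
\end{rem}

\begin{proof}
Let $u$ be the positive or the negative part of $v$. As $-v$ is also tangent, the set $C_t=\{i:u_i>t\}$ is a cut for every $t>0$. Put $p_S(t)=|C_t\cap S|/|S|$. One has
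$$\sigma_S(u)\leqslant2\langle u\rangle_S\qquad\text{and}\qquad\sigma_S(u)=2\int_0^\infty p_S(t)\big(1-p_S(t)\big)\,dt.$$
The last integrand vanishes unless $C_t$ splits $S$. Multiplying the two relations, we get
\begin{equation}\label{eq layers}
\sum_{S\in\TT}|S|\,\sigma_S(u)^2\leqslant4\int_0^\infty\sum_{S\text{ split by }C_t}|S|\,\langle u\rangle_S\,p_S(t)\,dt.
\end{equation}

Consider the maximal function
$$u^*_i=\max_{S\in\TT,\ i\in S}\langle u^{3/2}\rangle_S^{2/3}.$$
For $i\in S$, the inequalities of Jensen and Markov give
$$\langle u\rangle_S\leqslant u_i^*,\qquad p_S(t)\leqslant\min\big(1,(u_i^*/t)^{3/2}\big).$$
We apply these bounds at the points of the disjoint sets $E_S$ that Lemma \ref{lemma sparse} provides for $C_t$. The integrand in \eqref{eq layers} is then at most
$$2\sum_{i\in I}u_i^*\min\big(1,(u_i^*/t)^{3/2}\big).$$
Since $\int_0^\infty\min(1,(c/t)^{3/2})\,dt=3c$, the right-hand side of \eqref{eq layers} is at most $24\sum_i(u^*_i)^2$.

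The averages of a function on nested partitions form a martingale. By Doob's inequality \cite[Chapter VII]{Doob}, the associated maximal operator has norm at most $q/(q-1)$ on $\ell^q$. Taking $q=\frac43$ and the function $u^{3/2}$, we obtain
$$\sum_i(u_i^*)^2\leqslant4^{4/3}\sum_iu_i^2\leqslant7\sum_iu_i^2.$$
Thus $\sum_S|S|\sigma_S(u)^2\leqslant168\sum_iu_i^2$. The proposition follows, because $\sigma_S(v)^2\leqslant2\sigma_S(v_+)^2+2\sigma_S(v_-)^2$.
\end{proof}

\section{Proof of the lower bound}
\label{section proof}

\begin{proof}[Proof of Theorem \ref{theorem least volume}]
Let $n\geqslant n_k=\max(R^2,81k^4)$, and let $\TT$ be as in Section \ref{section ingredients}. For $\mathbf S=(S_1,\dots,S_k)\in\TT^k$, draw the indices $i_a,j_a,l_a$ uniformly from $S_a$, all $3k$ draws being independent. Taking expectations, we define a density on $U$:
$$\Omega_{\mathbf S}=\mathbb E\,\left|\beta_{i_1j_1l_1}\wedge\cdots\wedge\beta_{i_kj_kl_k}\right|.$$
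We claim that, at every point of $U$,
\begin{equation}\label{eq pointwise}
\sum_{\mathbf S\in\TT^k}|S_1|\cdots|S_k|\ \Omega_{\mathbf S}\leqslant(4800k^2)^k\,J.
\end{equation}

Fix $x\in U$. If $G$ is degenerate at $x$, then the $d\rho_i$ do not span the cotangent space, and both sides vanish. Otherwise, choose a $G$-orthonormal basis $e_1,\dots,e_{2k}$ of $T_xU$, and let $\|\cdot\|$ be the dual norm on covectors. For $S\in\TT$ and $i\in S$, put
$$\eta_i^S=d\rho_i-\frac1{|S|}\sum_{j\in S}d\rho_j,\qquad\tau_S=\frac1{|S|}\sum_{i\in S}\|\eta^S_i\|.$$

\begin{itemize}
\item We first bound the $\tau_S$. The vectors $v^b=(d\rho_i(e_b))_{i\in I}$ are tangent, and $\sum_i(v_i^b)^2=G(e_b,e_b)=1$. The triangle inequality gives $\tau_S\leqslant\sum_b\sigma_S(v^b)$. By Cauchy--Schwarz and Proposition \ref{prop oscillation},
\begin{equation}\label{eq tau}
\sum_{S\in\TT}|S|\,\tau_S^2\leqslant2k\sum_{b=1}^{2k}\sum_{S\in\TT}|S|\,\sigma_S(v^b)^2\leqslant1600k^2.
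\end{equation}

\item We then bound $\Omega_{\mathbf S}$. For $i,j,l\in S$, one has
$$\beta_{ijl}=\eta^S_i\wedge\eta^S_j+\eta^S_j\wedge\eta^S_l+\eta^S_l\wedge\eta^S_i.$$
The product of the $k$ forms $\beta_{i_aj_al_a}$ is thus a sum of $3^k$ wedge products of $2k$ covectors. By Hadamard's inequality, the absolute value of each term is at most $J$ times the product of the norms of its factors. In each term the factors depend on $2k$ different draws, two from each $S_a$, so they are independent. Hence
$$\Omega_{\mathbf S}\leqslant3^k\,\tau_{S_1}^2\cdots\tau_{S_k}^2\,J.$$
\end{itemize}
Multiplying by $|S_1|\cdots|S_k|$, summing over $\mathbf S$ and using \eqref{eq tau} proves \eqref{eq pointwise}.

\medskip

It remains to integrate. Every class has at least $\sqrt n$ elements, so two given draws coincide with probability at most $n^{-1/2}$. The $3k$ indices are therefore distinct with probability at least $1-\binom{3k}2n^{-1/2}\geqslant\frac12$. By Proposition \ref{prop triples},
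$$\int_U\Omega_{\mathbf S}\geqslant\frac{\pi^{2k}}2\qquad\text{for every }\mathbf S\in\TT^k.$$
Now \eqref{eq pointwise} and \eqref{eq total size} give
$$(4800k^2)^k\,\MM(L)\geqslant\frac{\pi^{2k}}2\Big(\sum_{S\in\TT}|S|\Big)^k\geqslant\frac{\pi^{2k}}2\left(\frac{n\log n}{2\log R}\right)^k.$$
Since $R$ depends only on $k$, and $\Vol\Am(L)\geqslant9^{-k}\MM(L)$ by Lemma \ref{lemma multiplicity}, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Doob}
J.~L. Doob.
\newblock {\em Stochastic Processes}.
\newblock Wiley, 1953.

\bibitem{Fed}
H.~Federer.
\newblock {\em Geometric Measure Theory}.
\newblock Springer, 1969.

\bibitem{LN}
A.~K. Lerner and F.~Nazarov.
\newblock Intuitive dyadic calculus: the basics.
\newblock {\em Expo. Math.}, 37:225--265, 2019.

\bibitem{MN}
F.~Madani and M.~Nisse.
\newblock On the volume of complex amoebas.
\newblock {\em Proc. Amer. Math. Soc.}, 141:1113--1123, 2013.

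\bibitem{Mat}
J.~Matou\v{s}ek.
\newblock Efficient partition trees.
\newblock {\em Discrete Comput. Geom.}, 8:315--334, 1992.

\bibitem{Mik}
G.~Mikhalkin.
\newblock Amoebas of half-dimensional varieties.
\newblock In {\em Analysis Meets Geometry}, pages 349--359. Birkh\"auser, 2017.

\bibitem{MR}
G.~Mikhalkin and H.~Rullg\aa rd.
\newblock Amoebas of maximal area.
\newblock {\em Int. Math. Res. Not.}, 2001(9):441--451, 2001.

\bibitem{Mil}
J.~Milnor.
\newblock On the Betti numbers of real varieties.
\newblock {\em Proc. Amer. Math. Soc.}, 15:275--280, 1964.

\bibitem{N1}
M.~Nisse.
\newblock The topology of the amoeba map and maximal volume.
\newblock arXiv:2611.02496, 2026.

\bibitem{N2}
M.~Nisse.
\newblock On the volume of amoebas of complete intersections.
\newblock arXiv:2611.20829, 2026.

\bibitem{N3}
M.~Nisse.
\newblock Real surfaces with amoebas of maximal volume.
\newblock arXiv:2612.08825, 2026.

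\bibitem{NP}
M.~Nisse and M.~Passare.
\newblock Amoebas and coamoebas of linear spaces.
\newblock In {\em Analysis Meets Geometry}, pages 63--80. Birkh\"auser, 2017.

\bibitem{Pas}
M.~Passare.
\newblock How to compute $\sum 1/n^2$ by solving triangles.
\newblock {\em Amer. Math. Monthly}, 115:745--752, 2008.

\bibitem{PR}
M.~Passare and H.~Rullg\aa rd.
\newblock Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope.
\newblock {\em Duke Math. J.}, 121:481--507, 2004.

\end{thebibliography}

\end{document}
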